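\documentclass[a4paper,12pt]{article}

\usepackage[sort&compress]{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\nm}{{\sf N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{On the Hellinger information inequality\\ for non-regular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When Fisher information is unavailable, the local minimax risk can still be
bounded below in terms of Hellinger information. This is the main theorem of
Lin, Martin, and Yang, and the basis of their theory of optimal designs for
non-regular models. We give a short proof, in which the triangle inequality is
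integrated against the geometric mean of two likelihoods and Cauchy--Schwarz is
applied to each term. No mean, bias, test, prior, or second divergence is
needed, and the numerical factor in the bound improves from $1/64$ to $1/6$.
Like the original, the proof takes the local expansion of the Hellinger
distance to be uniform. We show that the theorem is false in general without
this, and that designs with finite support require no such assumption.

\smallskip

\emph{Keywords and phrases:} Hellinger affinity; Hellinger information;
information inequality; local minimax risk; two-point bound.
\end{abstract}

\section{Introduction}
\label{S:intro}

Lower bounds on risk in non-regular models have a long history. For example,
\citet{lecam1973} and \citet{ibragimov1981} related rates of estimation to the
Hellinger distance, and \citet{takatsu2024} developed van Trees inequalities
that allow the support to depend on the parameter. Motivated by the regression
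models of \citet{smith1994} and the priors of \citet{shemyakin2014},
\citet{lin2019} defined a directional \emph{Hellinger information}. Their
Theorem~1 bounds the local minimax risk below by a negative power of this
information, which justifies choosing a design to maximize it. The goal of the
present paper is a simpler proof of that theorem.

The substance of the theorem is that no estimator can be accurate at two
parameter values whose distributions overlap substantially. For independent
data, the convenient measure of overlap is the affinity, the integral of the
geometric mean of the two likelihoods, because it factors over the
observations. The usual arguments bound the mean square error by some other
quantity, and then work to compare that quantity with the affinity. We
integrate the triangle inequality against the geometric mean from the outset.
This device appears in \citet[][Lemma~3.1]{derumigny2023}, for absolute error,
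where several further steps are needed. For squared error, a different grouping
of the factors in Cauchy--Schwarz produces the two risks at once. What remains
is to substitute the definition of Hellinger information.

One point about the statement should be made at the start. The original proof
adds $n$ remainder terms and treats the sum as negligible in all directions
simultaneously. This uniformity is not listed among the hypotheses, so we write
it out, as condition \eqref{eq:uniform} below. It cannot simply be omitted: if
the remainders are only assumed to vanish pointwise, then the statement is
false.

Section~\ref{S:review} fixes notation and reviews the existing two-point
arguments. Section~\ref{S:info} states the theorem and discusses its
hypotheses, and Section~\ref{S:discuss} concludes. The proofs are in
Appendix~\ref{S:proofs}; they use no result from the works cited.

\section{Review of two-point bounds}
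\label{S:review}

Let $Y_1,\ldots,Y_n$ be independent, where $Y_i$ has density $p_{i,\vartheta}$
with respect to a $\sigma$-finite measure $\mu$ and $\vartheta$ ranges over an
open set $\Theta \subseteq \RR^d$. Write $p_\vartheta^n$ for the joint density.
The squared Hellinger distance for observation $i$ is
\[
h_i(\theta;\vartheta)
= \int (p_{i,\theta}^{1/2} - p_{i,\vartheta}^{1/2})^2 \,d\mu
= 2 - 2\int (p_{i,\theta}\,p_{i,\vartheta})^{1/2}\,d\mu \in [0,2].
\]
Given $\psi:\Theta\to\RR^q$, an estimator $T_n$ has risk
$R_\psi(T_n,\vartheta) = E_\vartheta^n\|T_n - \psi(\vartheta)\|^2$, possibly
infinite.

For the comparison that follows, fix $\theta$ and $\vartheta$. Let $R$ be the
larger of the two risks, $\Delta = \|\psi(\theta)-\psi(\vartheta)\|$ the
separation, and $\rho = \int (p_\theta^n p_\vartheta^n)^{1/2}$ the affinity.
There are three familiar ways to bound $R$ in terms of $\Delta$ and $\rho$.
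\begin{itemize}
\item \emph{Through the mean.} Following \citet[][Sec.~I.6]{ibragimov1981},
\citet{lin2019} bound the difference between the two means of $T_n$ by second
moments about their midpoint. They convert those moments to risks, rearrange,
and then consider separately the cases of small and large bias.
\item \emph{Through testing.} Le~Cam's method gives
$R \geq \frac14\Delta^2\int\min(p_\theta^n,p_\vartheta^n)$. A second argument
bounds the integral below by $\frac12\rho^2$, so that
$R \geq \frac18\rho^2\Delta^2$; see \citet{lecam1973} and
\citet[][Ch.~2]{tsybakov2009}.
\item \emph{Through the Bayes risk.} The Bayes risk for a two-point prior can
be computed and expressed in terms of the Le~Cam divergence. Comparing that
divergence with the Hellinger distance gives
$R \geq \frac14(2\rho-1)\Delta^2$; see \citet[][Ch.~31]{polyanskiy2025}.
\end{itemize}
Our argument, display \eqref{eq:two.point}, has no intermediate quantity. It
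gives $R \geq \frac14\rho^2\Delta^2$, which implies the last two bounds.

The closest earlier argument is that of \citet{derumigny2023}. After
integrating the triangle inequality, they share each error term equally between
the two densities. This creates expectations under the wrong distribution,
which they remove with two more triangle inequalities and the solution of a
quadratic inequality. We keep each error term whole, with its own density.
\citet{duchi2018}, extending \citet{brown1996}, also combine the triangle and
Cauchy--Schwarz inequalities, but they arrive at a chi-square divergence, which
can be infinite when the support moves. Other refined Hellinger bounds are given
by \citet{takatsu2024} and \citet{nishiyama2020}, and the scalar case of
\eqref{eq:two.point} can be deduced from the latter's sharp bound in terms of
means and variances. Accordingly, what we offer is the short route to the
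theorem; we do not claim the two-point inequality itself as new.

\section{Information in non-regular models}
\label{S:info}

\subsection{Definition and basic properties}

From now on, $\theta\in\Theta$ is fixed and $u$ denotes a unit vector in
$\RR^d$.

\begin{defn}[\citealp{lin2019}]
\label{def:info}
Suppose that, for some $\alpha\in(0,2]$, the finite limit
\[
J_i(\theta;u) = \lim_{\eps\to0} |\eps|^{-\alpha}\,h_i(\theta;\theta+\eps u)
\]
exists for all $i$ and $u$. Then $\alpha$ is the \emph{index of regularity},
and $\J_n(\theta;u) = \sum_{i=1}^n J_i(\theta;u)$ is the \emph{Hellinger
information} of the sample in the direction $u$.
\end{defn}

The original definition also asks that each limit be positive, and that it
exist at every point of $\Theta$; we need neither. For small $\eps>0$, define
the average remainder $r_n$ by
\begin{equation}
\label{eq:expansion}
\sum_{i=1}^n h_i(\theta;\theta+\eps u)
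= \J_n(\theta;u)\,\eps^\alpha + n\eps^\alpha\, r_n(\eps,u).
\end{equation}
In \citet[][App.~A.1]{lin2019}, the last term is written as $o(n\eps^\alpha)$,
and the resulting bound is used for every direction at the same large $n$.
Spelled out, this says that
\begin{equation}
\label{eq:uniform}
\sup_u |r_n(\eps,u)| \to 0 \quad\text{as $(n,\eps)\to(\infty,0)$}.
\end{equation}

Condition \eqref{eq:uniform} holds in the regression models for which the
theory was built. Indeed, let $Y_i = x_i^\top\theta + e_i$, with
$\|x_i\|\leq K$ and identically distributed errors. Suppose that the squared
Hellinger distance between the error distribution and its shift by $t$ is
$\{\tilde J + \omega(t)\}|t|^\alpha$, where $\omega(t)\to\omega(0)=0$ as
$t\to0$. Taking $t=\eps x_i^\top u$ shows that
$|r_n(\eps,u)| \leq K^\alpha\sup_{|t|\leq K\eps}|\omega(t)|$ for all $n$
and $u$.

\subsection{Hellinger information inequality}

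Set $\eps_{n,u} = \{3\J_n(\theta;u)\}^{-1/\alpha}$, and define the region with
these radii, and its minimax risk, by
\[
B_n(\theta) = \{\theta + tu : \|u\|=1,\ 0\leq t\leq\eps_{n,u}\},
\qquad
M_n = \inf_{T_n}\sup_{\vartheta\in B_n(\theta)} R_\psi(T_n,\vartheta).
\]
Under \eqref{eq:accumulates} below, the radii tend to zero uniformly, so
$B_n(\theta)\subset\Theta$ for large $n$.

\begin{thm}
\label{thm:bound}
Consider independent observations with index of regularity $\alpha\in(0,2]$,
whose expansion \eqref{eq:expansion} is uniform in the sense of
\eqref{eq:uniform}. Let $\psi$ be differentiable at $\theta$, with derivative
matrix $D_\psi(\theta)$ of full rank, or merely non-zero. If
\begin{equation}
\label{eq:accumulates}
\liminf_{n\to\infty}\,\inf_u\, n^{-1}\J_n(\theta;u) > 0,
\end{equation}
then, for any $c<25/144$ and all large $n$,
\begin{equation}
\label{eq:minimax}
M_n \geq c\,3^{-2/\alpha}
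\Bigl[\inf_u\bigl\{\|D_\psi(\theta)\,u\|^{-\alpha}\,\J_n(\theta;u)\bigr\}
\Bigr]^{-2/\alpha}.
\end{equation}
Directions with $D_\psi(\theta)\,u=0$ contribute $+\infty$ to the infimum.
\end{thm}

\begin{proof}
See Appendix~\ref{SS:thm}.
\end{proof}

In particular, $c=1/6$ is allowed. The original argument has $1/32$ for the sum
of two risks, hence $c=1/64$ for their maximum.

For identically distributed data, and more generally for designs on a fixed
finite set of points, the pointwise limits in Definition~\ref{def:info} are
already enough.

\begin{prop}
\label{prop:finite}
If there are only finitely many distinct models
$\vartheta\mapsto p_{i,\vartheta}$, $i\geq1$, then Theorem~\ref{thm:bound}
holds without assuming \eqref{eq:uniform}.
\end{prop}

\begin{proof}
See Appendix~\ref{SS:prop}.
\end{proof}

\subsection{Technical remarks}

The proofs do not depend on these remarks. The first two show that neither
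uniformity over observations nor uniformity over directions can be dropped in
general. Both examples have $\alpha=2$, $\theta=0$, and
$\psi(\vartheta)=\vartheta$, and both meet every hypothesis listed in the
original statement. Recall that the squared Hellinger distance between
$\nm(m,I)$ and $\nm(m',I)$ is $2-2\exp(-\|m-m'\|^2/8)$.

\begin{remark}
Let $\Theta=\RR$ and $Y_i\sim\nm(g_i(\vartheta),1)$, where
$g_i(\vartheta)=\vartheta+(i\vartheta)^3$. Then
$J_i(\vartheta;\pm1)=g_i'(\vartheta)^2/4$ is positive and finite everywhere.
Since $\J_n(0;\pm1)=n/4$, the right side of \eqref{eq:minimax} has order
$n^{-1}$. On the other hand, $|g_n(s)-g_n(t)|\geq n^3|s-t|^3/4$. Therefore
$T_n=g_n^{-1}(Y_n)$ satisfies $|T_n-\vartheta|\leq(4|Z|)^{1/3}/n$, where
$Z=Y_n-g_n(\vartheta)$ is standard normal. Its risk is at most $4^{2/3}n^{-2}$
at every $\vartheta$, so \eqref{eq:minimax} fails for every $c>0$.
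\end{remark}

\begin{remark}
Let $\Theta=\RR^2$ and $\eta\in(0,1)$. Choose smooth even functions $\phi_i$
from the unit circle to $[0,1]$, with $\phi_i(u)=1$ when the angle of $u$,
modulo $\pi$, is in $[i^{-2},i^{-1}]$, and $\phi_i(u)=0$ when it is outside
$(0,2/i)$. Let $Y_i\sim\nm(g_i(\vartheta),I)$, where
\[
g_i(tu) = t\,\{1-(1-\eta)\,\phi_i(u)\exp(-2^it)\}\,u, \quad t\geq0.
\]
Away from the origin, $g_i$ is smooth, preserves direction, and has radial
derivative at least $\eta$, so $J_i$ is positive and finite there. At the
origin,
\[
J_i(0;u)=\tfrac14\{1-(1-\eta)\phi_i(u)\}^2 \in [\eta^2/4,\,1/4].
\]
For fixed $u$, only finitely many $\phi_i(u)$ are non-zero, so
$r_n(\eps,u)\to0$ uniformly in $n$. The direction with angle $1/n$ has
$\phi_i(u)=1$ for $n^{1/2}\leq i\leq n$, so
$\inf_u n^{-1}\J_n(0;u)\to\eta^2/4$. The right side of \eqref{eq:minimax} is
thus asymptotic to $4c/(3\eta^2n)$. But
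$\|g_i(\vartheta)-\vartheta\|\leq2^{-i}$, so the sample mean has risk at most
$2/n+1/n^2$ at every $\vartheta$. As $\eta$ can be arbitrarily small, no
universal $c>0$ is possible.
\end{remark}

\begin{remark}
The proof accommodates several variations. To exclude the endpoints
$t=\eps_{n,u}$ from $B_n(\theta)$, use the radius $(1-n^{-1})\eps_{n,u}$ in the
proof. The number 3 can be replaced by any $k>1/2$, with
$\frac14(1-\frac1{2k})^2$ in place of $25/144$; the original argument requires
$k>2$. Finally, if $\psi$ is affine or $D_\psi(\theta)$ has rank $d$, then
\eqref{eq:uniform} is needed only for the positive part of $r_n$. This is
because the upper bound on $n^{-1}\J_n(\theta;u)$ serves only to absorb the
Taylor remainder of $\psi$, which in those cases is already
$o(\eps_{n,u}\|D_\psi(\theta)\,u\|)$, uniformly in $u$.
\end{remark}

\section{Conclusion}
\label{S:discuss}

The Hellinger information inequality follows from one line of integration and
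the local expansion that defines the information. The same argument handles
regular and non-regular models, scalar and vector targets, and biased and
unbiased estimators. It does not identify the best constant, and we have not
addressed whether some estimator attains the bound, a question raised by
\citet{lin2019}.

\appendix

\section{Proofs}
\label{S:proofs}

\subsection{Proof of Theorem~\ref{thm:bound}}
\label{SS:thm}

Take any estimator $T_n$ and any $\vartheta\in B_n(\theta)$. Put
$f=(p_\theta^n)^{1/2}$ and $g=(p_\vartheta^n)^{1/2}$, so that
$\int f^2=\int g^2=1$, with integrals taken against the product measure
$\mu^n$. The triangle inequality, followed by Cauchy--Schwarz, gives
\begin{equation}
\label{eq:two.point}
\begin{split}
\|\psi(\vartheta)-\psi(\theta)\|\int fg
&\leq \int \bigl(\|T_n-\psi(\theta)\|\,f\bigr)\,g
    + \int \bigl(\|T_n-\psi(\vartheta)\|\,g\bigr)\,f \\
&\leq R_\psi(T_n,\theta)^{1/2} + R_\psi(T_n,\vartheta)^{1/2}.
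\end{split}
\end{equation}
By independence, $\int fg=\prod_i(1-\frac12h_i)\geq1-\frac12\sum_ih_i$, because
each $\frac12h_i$ is in $[0,1]$. Hence
\begin{equation}
\label{eq:finite.n}
2M_n^{1/2} \geq \Bigl\{1-\frac12\sum_{i=1}^n h_i(\theta;\vartheta)\Bigr\}\,
\|\psi(\vartheta)-\psi(\theta)\|.
\end{equation}

It remains to substitute $\vartheta=\theta+\eps_{n,u}u$. All order symbols
below refer to $n\to\infty$ and are uniform in $u$. By \eqref{eq:accumulates},
$n^{-1}\J_n(\theta;u)$ is bounded away from zero. It is also bounded above:
by \eqref{eq:uniform}, there is a fixed $\eps>0$ with
$\sup_u|r_n(\eps,u)|\leq1$ for large $n$, and then \eqref{eq:expansion} and
$h_i\leq2$ give $n^{-1}\J_n(\theta;u)\leq2\eps^{-\alpha}+1$. Thus
$\eps_{n,u}\asymp n^{-1/\alpha}$, and the sum in \eqref{eq:finite.n} equals
$\frac13+o(1)$, by \eqref{eq:expansion} and \eqref{eq:uniform}. Since $\psi$ is
differentiable at $\theta$, with $D=D_\psi(\theta)$, we get
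\begin{equation}
\label{eq:direction}
2M_n^{1/2} \geq \bigl\{\tfrac56+o(1)\bigr\}
\bigl\{\eps_{n,u}\|Du\|+o(n^{-1/\alpha})\bigr\}.
\end{equation}
Now take the supremum over $u$. The quantity
\[
s_n = \sup_u \eps_{n,u}\|Du\|
= \Bigl[3\inf_u\bigl\{\|Du\|^{-\alpha}\J_n(\theta;u)\bigr\}\Bigr]^{-1/\alpha}
\]
has exact order $n^{-1/\alpha}$, because $D\neq0$. Therefore
$2M_n^{1/2}\geq\{\frac56+o(1)\}s_n$, and squaring proves \eqref{eq:minimax}.
\qed

\subsection{Proof of Proposition~\ref{prop:finite}}
\label{SS:prop}

Let $J^{(1)},\ldots,J^{(m)}$ be the Hellinger informations of the distinct
models, and let $w_n$ be the vector of their proportions among the first $n$
observations. For a probability vector $w$ and a direction with $Du\neq0$, put
\[
F(w;u)=\|Du\|^{-\alpha}\sum_{j=1}^m w_jJ^{(j)}(\theta;u),
\qquad F(w)=\inf_u F(w;u).
\]
The infimum in \eqref{eq:minimax} is then $nF(w_n)$. Suppose that
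\eqref{eq:minimax} fails for some $c<25/144$ and infinitely many $n$, and pass
to a subsequence of these on which $w_n\to w$. By \eqref{eq:accumulates} and
$D\neq0$, we have $0<F(w)<\infty$.

For a fixed $u$, the remainder $r_n(\eps,u)$ is a weighted average of $m$ fixed
functions that vanish as $\eps\to0$, so it vanishes uniformly in $n$. The
derivation of \eqref{eq:direction} therefore applies to this one direction and
gives, along the subsequence,
\[
\liminf_n\, n^{2/\alpha}M_n \geq \tfrac{25}{144}\{3F(w;u)\}^{-2/\alpha}.
\]
The left side does not involve $u$, so $F(w;u)$ can be replaced by $F(w)$.
Finally, $w_{n,j}\geq\{1-o(1)\}w_j$ for each $j$, whence
$F(w_n)\geq\{1-o(1)\}F(w)$. So \eqref{eq:minimax} holds far enough along the
subsequence, a contradiction. \qed

\begin{thebibliography}{}

\bibitem[Brown and Low, 1996]{brown1996}
Brown, L.~D. and Low, M.~G. (1996).
\newblock A constrained risk inequality with applications to nonparametric
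functional estimation.
\newblock {\em Ann. Statist.}, 24(6):2524--2535.

\bibitem[Derumigny and Schmidt-Hieber, 2023]{derumigny2023}
Derumigny, A. and Schmidt-Hieber, J. (2023).
\newblock Lower bounds for the trade-off between bias and mean absolute
deviation.
\newblock arXiv:2303.11706.

\bibitem[Duchi and Ruan, 2018]{duchi2018}
Duchi, J.~C. and Ruan, F. (2018).
\newblock A constrained risk inequality for general losses.
\newblock arXiv:1804.08116.

\bibitem[Ibragimov and Hasminskii, 1981]{ibragimov1981}
Ibragimov, I.~A. and Hasminskii, R.~Z. (1981).
\newblock {\em Statistical Estimation: Asymptotic Theory}.
\newblock Springer, New York.

\bibitem[Le~Cam, 1973]{lecam1973}
Le~Cam, L. (1973).
\newblock Convergence of estimates under dimensionality restrictions.
\newblock {\em Ann. Statist.}, 1(1):38--53.

\bibitem[Lin et~al., 2019]{lin2019}
Lin, Y., Martin, R., and Yang, M. (2019).
\newblock On optimal designs for nonregular models.
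\newblock {\em Ann. Statist.}, 47(6):3335--3359.
\newblock References here are to the version arXiv:1802.10024.

\bibitem[Nishiyama, 2020]{nishiyama2020}
Nishiyama, T. (2020).
\newblock A tight lower bound for the {H}ellinger distance with given means and
variances.
\newblock arXiv:2010.13548.

\bibitem[Polyanskiy and Wu, 2025]{polyanskiy2025}
Polyanskiy, Y. and Wu, Y. (2025).
\newblock {\em Information Theory: From Coding to Learning}.
\newblock Cambridge University Press, Cambridge.

\bibitem[Shemyakin, 2014]{shemyakin2014}
Shemyakin, A. (2014).
\newblock Hellinger distance and non-informative priors.
\newblock {\em Bayesian Anal.}, 9(4):923--938.

\bibitem[Smith, 1994]{smith1994}
Smith, R.~L. (1994).
\newblock Nonregular regression.
\newblock {\em Biometrika}, 81(1):173--183.

\bibitem[Takatsu and Kuchibhotla, 2024]{takatsu2024}
Takatsu, K. and Kuchibhotla, A.~K. (2024).
\newblock Generalized van {T}rees inequality: Local minimax bounds for
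non-smooth functionals and irregular statistical models.
\newblock arXiv:2405.06437.

\bibitem[Tsybakov, 2009]{tsybakov2009}
Tsybakov, A.~B. (2009).
\newblock {\em Introduction to Nonparametric Estimation}.
\newblock Springer, New York.

\end{thebibliography}

\end{document}
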